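# An elementary proof of the mid-summing factorization of $p$-summing operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Botelho, Campos and Santos proved that an operator is absolutely $p$-summing if and only if it is a weakly mid $p$-summing operator followed by an absolutely mid $p$-summing one. Their proof rests on Pietsch's factorization theorem and on a theorem of Karn and Sinha, which in turn rests on a theorem of Kwapień. We give a self-contained proof consisting of one Hahn–Banach separation and one averaging over a finite partition. It also gives equality of norms. The same averaging and one explicit formula prove their spaceability theorem and extend it from $p=1$ to all finite $p\ge 1$.

## 1. Definitions and results

Throughout, $1\le p<\infty$, scalars are real or complex, and operators are bounded and linear. For a finite or infinite sequence $\mathbf x=(x_j)$ in a Banach space $X$, put

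$$
\|\mathbf x\|_{w,p}^p=\sup_{t\in B_{X^*}}\sum_j|t(x_j)|^p,\qquad
\|\mathbf x\|_{mid,p}^p=\sup_{\|S:X\to\ell_p\|\le1}\sum_j\|Sx_j\|^p,\qquad
\|\mathbf x\|_p^p=\sum_j\|x_j\|^p .
$$

The sequence is *weakly*, *mid* or *absolutely $p$-summable* when the corresponding quantity is finite. Clearly

$$
\|\mathbf x\|_{w,p}\le\|\mathbf x\|_{mid,p}\le\|\mathbf x\|_p. \tag{1}
$$

In [2], operators $S:X\to\ell_p$ are written as weakly $p$-summable sequences in $X^*$, which is the standard isometric identification. Mid $p$-summability is defined there by requiring $\sum_j\|Sx_j\|^p<\infty$ for each $S$. This agrees with our definition because

$$
\|\mathbf x\|_{mid,p}=\infty\quad\Longrightarrow\quad \sum_j\|Sx_j\|^p=\infty\ \text{ for some operator } S:X\to\ell_p. \tag{2}
$$

Indeed, choose contractions $S_k$ with $\sum_j\|S_kx_j\|^p\ge2^k$, and put $Sx=(2^{-k/p}S_kx)_{k\ge1}\in\ell_p(\ell_p)\cong\ell_p$.

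We consider three classes of operators $T$. The norm of each is the best constant $C$ in its inequality.

| Class | Inequality for all sequences | Norm |
|---|---|---|
| $\Pi_p$: absolutely $p$-summing | $\Vert (Tx_j)\Vert_p\le C\Vert \mathbf x\Vert_{w,p}$ | $\pi_p$ |
| $W_p^{mid}$: weakly mid $p$-summing | $\Vert (Tx_j)\Vert_{mid,p}\le C\Vert \mathbf x\Vert_{w,p}$ | $w_p^{mid}$ |
| $\Pi_p^{mid}$: absolutely mid $p$-summing | $\Vert (Tx_j)\Vert_p\le C\Vert \mathbf x\Vert_{mid,p}$ | $\pi_p^{mid}$ |

As usual, by the closed graph theorem, such an inequality holds for some $C$ exactly when $T$ maps the one kind of summable sequence to the other.

The main theorem is the following.

**Theorem A.** *We have $\Pi_p=\Pi_p^{mid}\circ W_p^{mid}$. Moreover, for every $u\in\Pi_p(E;F)$,*

$$
\pi_p(u)=\min\ \pi_p^{mid}(b)\,w_p^{mid}(a),
$$

*where the minimum is over all Banach spaces $X$ and all factorizations $u=ba$ with $a\in W_p^{mid}(E;X)$ and $b\in\Pi_p^{mid}(X;F)$.*

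We also prove the other result announced in the abstract of [2].

**Theorem B.** *Let $E$ be an infinite-dimensional Banach space isomorphic to a subspace of some $L_p(\mu)$. Let $F$ contain an isomorphic copy of $\ell_p$, and let $(\mathcal I,\|\cdot\|_{\mathcal I})$ be a Banach operator ideal containing the identity of $\ell_p$. Then $\mathcal I(E;F)$ has a closed subspace isomorphic to $\ell_p$ in which no nonzero operator is $p$-summing.*

### Previous proofs

The identity in Theorem A is due to Botelho, Campos and Santos [2, Theorem 2.10]. They factor $u$ through a subspace $X$ of $L_p(\mu)$ by Pietsch's theorem [11]. They then quote Karn and Sinha [7, Theorem 4.5] for the fact that mid $p$-summable sequences in $X$ are absolutely $p$-summable.

The proof of that fact in [7] has three stages:

1. A mid $p$-summable sequence is encoded as an operator into $X$ whose adjoint is $p$-summing.
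2. Kwapień's theorem [8, 9] shows that the operator itself is $p$-summing.
3. An earlier result of Sinha and Karn converts this back into absolute $p$-summability of the sequence.

I know of no other proof of the factorization in the literature. Later work, such as [1], still obtains this fact about $L_p$ from [7].

The case $p=1$ of Theorem B, without the isomorphism type of the subspace, is [2, Theorem 3.6]. Its proof there uses the Karn–Sinha theorem, a characterization of injective operator ideals, and a proposition on weakly overcomplete unconditional bases.

### What is new

The contribution is a simplification of these proofs.

- For Theorem A, all three stages above are replaced by one inequality for simple functions. No adjoints or dual ideals occur. The intermediate space is still of Pietsch's type, but finite additivity suffices, so we construct it without weak\* compactness or the Riesz representation theorem.
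- For Theorem B, the arguments about injective ideals and bases are replaced by the identity $\|\alpha\otimes y\|=\|\alpha\|\,\|y\|$ in $\ell_p(\mathbb N^2)$.
- The norm formula in Theorem A, the range $p>1$ in Theorem B, and the explicit copy of $\ell_p$ are not stated in [2].

No theorem of Pietsch, Kwapień, Karn–Sinha or Dvoretzky–Rogers is assumed, and no result of [2] is used.

The individual devices are classical. The separation argument is the standard one for Pietsch domination [4, Theorem 2.12]. Averaging over a partition is conditional expectation, which is used in a similar way to compute the norm of the free $p$-convex Banach lattice [6, 10]. Placing copies of one operator on disjoint sets of coordinates is a familiar technique in lineability [3, 12]. The dimension count in Section 4 is Grothendieck's [5].

## 2. Averaging over a finite partition

Let $\mu:\mathcal R\to[0,\infty)$ be finitely additive on a ring of sets $\mathcal R$. A *simple function* is a linear combination of indicators of members of $\mathcal R$, so its integral is a finite sum. Let $L_p(\mu)$ be the completion of the simple functions under the seminorm $(\int|f|^p\,d\mu)^{1/p}$, after dividing out its kernel. If $\mu$ is a measure and $\mathcal R$ consists of its sets of finite measure, this is the usual $L_p(\mu)$.

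**Lemma.** *Every sequence $\mathbf f=(f_j)$ in a closed subspace $X$ of $L_p(\mu)$ satisfies $\|\mathbf f\|_{mid,p}=\|\mathbf f\|_p$, where the mid norm is computed in $X$.*

**Proof.** By (1), only "$\ge$" needs proof. Contractions restrict to contractions, so we may take $X=L_p(\mu)$. Both sides are suprema over initial segments, so we may take $\mathbf f=(f_1,\dots,f_m)$. Both are continuous norms on $X^m$ by (1), so we may take the $f_j$ simple.

After discarding null sets, write $f_j=\sum_{n=1}^Nc_{jn}1_{A_n}$ with disjoint sets $A_n\in\mathcal R$ of positive measure. For simple $f$, define

$$
Sf=\Big(\mu(A_n)^{1/p-1}\int_{A_n}f\,d\mu\Big)_{n=1}^N\in\ell_p^N\subset\ell_p .
$$

By convexity of $|\cdot|^p$,

$$
\|Sf\|^p=\sum_n\mu(A_n)\Big|\frac1{\mu(A_n)}\int_{A_n}f\,d\mu\Big|^p\le\sum_n\int_{A_n}|f|^p\,d\mu\le\|f\|^p ,
$$

with equality throughout when $f=f_j$. Thus $S$ extends to a contraction on $L_p(\mu)$, and $\sum_j\|Sf_j\|^p=\sum_j\|f_j\|^p$. ∎

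## 3. Proof of Theorem A

If $u=ba$ with $a\in W_p^{mid}$ and $b\in\Pi_p^{mid}$, then composing the two defining inequalities gives $u\in\Pi_p$ and

$$
\pi_p(u)\le\pi_p^{mid}(b)\,w_p^{mid}(a).
$$

Conversely, let $u\in\Pi_p(E;F)$. The case $u=0$ is trivial, so assume by scaling that $\pi_p(u)=1$. It suffices to find a factorization with $w_p^{mid}(a)\le1$ and $\pi_p^{mid}(b)\le1$.

**Step 1: separation.** Let $K=B_{E^*}$, regarded only as a set, and write $\hat x(t)=t(x)$ for $x\in E$ and $t\in K$. In the Banach space of all bounded real functions on $K$, the functions

$$
\sum_{j=1}^m\big(|\hat x_j|^p-\|ux_j\|^p\big),\qquad m\in\mathbb N,\ x_j\in E,
$$

form a convex cone $P$, since lists of vectors can be concatenated and rescaled. Each of these functions has nonnegative supremum, because $\pi_p(u)=1$. So $P$ misses the open convex cone $Q=\{f:\sup f<0\}$.

By the Hahn–Banach theorem there is a continuous linear functional $M$ with $M\ge0$ on $P$ and $M<0$ on $Q$. The second property shows that $M$ is positive and $M(1)>0$. Normalize it so that $M(1)=1$. Then

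$$
M(f)\le\sup f\qquad\text{and}\qquad\|ux\|^p\le M(|\hat x|^p) \tag{3}
$$

for every bounded real function $f$ on $K$ and every $x\in E$.

**Step 2: the factors.** The set function $\mu(A)=M(1_A)$ is finitely additive on all subsets of $K$. Every bounded scalar function $f$ on $K$ is a uniform limit of simple functions. It therefore defines, linearly in $f$, an element of $L_p(\mu)$ with norm $M(|f|^p)^{1/p}$.

Let $ax\in L_p(\mu)$ be the element defined by $\hat x$, and let $X$ be the closure of $a(E)$. By (3), $\|ux\|\le\|ax\|$. Hence $b(ax)=ux$ is well defined and extends to a contraction $b:X\to F$ with $u=ba$.

For a finite sequence $(x_j)$ in $E$, (1) and (3) give

$$
\|(ax_j)\|_{mid,p}^p\le\sum_j\|ax_j\|^p=M\Big(\sum_j|\hat x_j|^p\Big)\le\|(x_j)\|_{w,p}^p .
$$

Taking suprema over initial segments extends this bound to infinite sequences, so $w_p^{mid}(a)\le1$.

For any sequence $(f_j)$ in $X$, the Lemma gives

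$$
\|(bf_j)\|_p\le\|(f_j)\|_p=\|(f_j)\|_{mid,p},
$$

so $\pi_p^{mid}(b)\le1$. ∎

## 4. Proof of Theorem B

As in [2], we need the weak Dvoretzky–Rogers theorem: *the identity of an infinite-dimensional Banach space is not $p$-summing.* For completeness, we derive it from (3).

Suppose that the identity of $E\ne\{0\}$ is $p$-summing, and put $D=\pi_p(\mathrm{id}_E)^p$. Apply Step 1 to the normalized identity. If $\|x\|=1$, then $|\hat x|\le1$, so (3) and the Cauchy–Schwarz inequality give

$$
1\le D\,M(|\hat x|^p)\le D\,M(|\hat x|)\le D\,M(|\hat x|^2)^{1/2}.
$$

Thus $x\mapsto M(|\hat x|^2)^{1/2}$ is an inner product norm on $E$, for which every $t\in K$ has norm at most $D$. If $e_1,\dots,e_n$ are orthonormal, Bessel's inequality gives $\sum_k|\hat e_k|^2\le D^2$ on $K$. Applying $M$ yields $n\le D^2$, so $E$ is finite-dimensional.

**Proof of the theorem.** We may assume that $E\subset L_p(\mu)$. By the preceding argument, $E$ contains a weakly $p$-summable sequence $(x_j)$ with $\sum_j\|x_j\|^p=\infty$. The Lemma and (2) give an operator $S:E\to\ell_p$ with $\sum_j\|Sx_j\|^p=\infty$.

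Choose an operator $J:\ell_p(\mathbb N^2)\to F$ and $c>0$ such that $\|Jz\|\ge c\|z\|$ for all $z$. Since $J$ factors through the identity of $\ell_p$, it belongs to $\mathcal I$.

For $\alpha,y\in\ell_p$, write $\alpha\otimes y=(\alpha_ky_n)_{k,n}$, so that $\|\alpha\otimes y\|=\|\alpha\|\,\|y\|$. Define

$$
U_\alpha x=J(\alpha\otimes Sx),\qquad x\in E.
$$

By the ideal property, $U_\alpha\in\mathcal I(E;F)$ and

$$
c\,\|S\|\,\|\alpha\|\le\|U_\alpha\|\le\|U_\alpha\|_{\mathcal I}\le\|J\|_{\mathcal I}\,\|S\|\,\|\alpha\| .
$$

So the linear map $\alpha\mapsto U_\alpha$ embeds $\ell_p$ isomorphically, for both the ideal norm and the operator norm. In particular, its range is closed. If $\alpha\neq0$, then

$$
\sum_j\|U_\alpha x_j\|^p\ge c^p\|\alpha\|^p\sum_j\|Sx_j\|^p=\infty ,
$$

so $U_\alpha$ is not $p$-summing. ∎

## References

Theorem numbers for [2] and [7] refer to the arXiv versions.

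1. D. Baweja and A. Philip, *Ideals of mid $p$-summing operators: a tensor product approach*, arXiv:2106.06790.
2. G. Botelho, J. R. Campos and J. Santos, *Operator ideals related to absolutely summing and Cohen strongly summing operators*, Pacific J. Math. 287 (2017), 1–17; arXiv:1512.04713.
3. G. Botelho, D. Diniz and D. Pellegrino, *Lineability of the set of bounded linear non-absolutely summing operators*, arXiv:0811.0092.
4. J. Diestel, H. Jarchow and A. Tonge, *Absolutely Summing Operators*, Cambridge University Press, 1995.
5. A. Grothendieck, *Sur certains sous-espaces vectoriels de $L^p$*, Canad. J. Math. 6 (1954), 158–160.
6. H. Jardón-Sánchez, N. J. Laustsen, M. A. Taylor, P. Tradacete and V. G. Troitsky, *Free Banach lattices under convexity conditions*, arXiv:2101.03510.
7. A. K. Karn and D. P. Sinha, *An operator summability of sequences in Banach spaces*, Glasgow Math. J. 56 (2014), 427–437; arXiv:1207.3620.
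8. S. Kwapień, *On a theorem of L. Schwartz and its applications to absolutely summing operators*, Studia Math. 38 (1970), 193–201.
9. S. Kwapień, *On operators factorizable through $L_p$ space*, Mém. Soc. Math. France 31–32 (1972), 215–225.
10. T. Oikhberg, M. A. Taylor, P. Tradacete and V. G. Troitsky, *Free Banach lattices*, arXiv:2210.00614.
11. A. Pietsch, *Absolut $p$-summierende Abbildungen in normierten Räumen*, Studia Math. 28 (1967), 333–353.
12. D. Tomaz, *Spaceability of the set of bounded linear non-absolutely summing operators in quasi-Banach sequence spaces*, arXiv:1902.09668.
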